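\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{A Sharp Transfer from Packing Bounds to Covering Bounds,\\ with Applications to Hypercubes and Football Pools}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every solution of Delsarte's dual linear program that beats the sphere-packing bound also gives, after normalization, an explicit improvement of the sphere-covering bound. The result holds for every alphabet and every radius, and for radius one it is asymptotically best possible. For $n\equiv1\pmod 4$, where van Wee's parity method gives nothing, it yields
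\[
\gamma(Q_n)\ge\frac{2^n}{n+1}\Bigl(1+(4+o(1))\,n^{-3/2}\Bigr).
\]
It gives a gain of the same order for the football pool problem, and for every alphabet size $q$, whenever $n\not\equiv1\pmod q$. In particular $\gamma(Q_{13})\ge639$, $\gamma(Q_{17})\ge7746$ and $K_3(8,1)\ge415$. For $q\ge3$ and fixed radius $R\ge3$, we obtain covering density at least $1+\Omega(n^{-1-R/2})$ at every large length.
\end{abstract}

\section{Introduction}

Let $K_q(n,R)$ be the least number of Hamming balls of radius $R$ that cover $\mathbb{Z}_q^n$. The domination number of the hypercube is $\gamma(Q_n)=K_2(n,1)$, and finding $K_3(n,1)$ is the football pool problem. The value of $\gamma(Q_n)$ is known only for $n\le9$ and for $n=2^k-1$ and $n=2^k$. We refer to \cite{CHLL} for background and to \cite{Keri} for tables.

We work in a slightly wider setting. Let $G$ be a finite abelian group, let $B\subseteq G$ satisfy $B=-B$, and write
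\begin{equation}
V=|B|,\qquad B(x)=x+B .
\end{equation}
A set $D\subseteq G$ is a \emph{covering} if the balls $B(x)$, $x\in D$, cover $G$. It is a \emph{packing} if they are pairwise disjoint. The \emph{Hamming case} is $G=\mathbb{Z}_q^n$ with $B$ the ball of radius $R$ about $0$. Let $M$ be the matrix with $M(x,y)=1$ if $y\in B(x)$ and $M(x,y)=0$ otherwise. Then $M^2(x,x')=|B(x)\cap B(x')|$.

\begin{definition}
Let $D$ be a covering. The \emph{multiplicity} of $y\in G$ is $m(y)=|D\cap B(y)|$. The \emph{excess} and the \emph{density} of $D$ are
\begin{equation}
\delta=\sum_{y\in G}\bigl(m(y)-1\bigr)=V|D|-|G|,\qquad \mu=\frac{V|D|}{|G|}.
\end{equation}
\end{definition}

The sphere-covering bound is $\mu\ge1$. Most improvements come from congruences satisfied by the excess on a small ball. For even $n$, van Wee \cite{vanWee} proved $\gamma(Q_n)\ge2^n/n$ by a parity argument, which extends to even $q$ \cite{vanWeeq}. Wu and Chen \cite{WuChen} used Habsieger's congruences \cite{Hab97} to gain a further factor $1+2/(n^2-2n-2)$ when $6\mid n$.

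Much less is known when the parity argument fails. For $n\equiv5\pmod6$, Honkala \cite{Honkala} obtained $\mu\ge1+(4+o(1))n^{-2}$. To our knowledge, all earlier closed formulas for hypercubes of odd dimension and for the football pool problem have the form $\mu\ge1+O(n^{-2})$; see \cite{CHLL,Hab96,Hab97}. The strongest recent numerical bounds come from the semidefinite program of Gijswijt and Polak \cite{GP,Marosi}.

On the packing side there is a general tool, which we state in a normalization that suits us.

\begin{definition}
A \emph{certificate} with parameters $(\Lambda,T)$, where $\Lambda,T>0$, is a real symmetric positive semidefinite matrix $P$ indexed by $G$ such that every diagonal entry is $\Lambda$, every row sum is $T\Lambda$, and
\begin{equation}\label{eq:dom}
P(x,x')\le|B(x)\cap B(x')|\qquad\text{for all }x\ne x'.
\end{equation}
\end{definition}

\begin{theorem}[Delsarte \cite{Delsarte}]
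If a certificate with parameters $(\Lambda,T)$ exists, then every packing has at most $|G|/T$ elements.
\end{theorem}

In the Hamming case, every feasible solution of Delsarte's dual program for minimum distance $2R+1$ becomes a certificate after multiplication by a small positive constant. It beats the sphere-packing bound exactly when $T>V$.

One can turn a covering into a packing by deleting every codeword whose ball meets another ball. When $T$ is close to $V$, this gives a bound on $\mu-1$ of order $(1-V/T)/V$. We reach the order $(1-V/T)/\sqrt V$ when $\Lambda$ is of order $V$, and we show that this is optimal. The difficulty is that a certificate sees the sum of the squares of the multiplicities, whereas $|D|$ depends only on their sum. A few highly covered points can therefore absorb the whole certificate at little cost in excess. We deal with them by comparing two quantities at each codeword.

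\begin{definition}
The \emph{share} and the \emph{overlap} of $x\in D$ are
\begin{equation}
s_x=\sum_{y\in B(x)}\Bigl(1-\frac1{m(y)}\Bigr),\qquad
\ell_x=\sum_{y\in B(x)}\bigl(m(y)-1\bigr)=\sum_{x'\in D\setminus\{x\}}|B(x)\cap B(x')|.
\end{equation}
\end{definition}

We show that the overlap is at most about the square of the share. We then apply the certificate to a weighted code in which codewords with a large share receive a small weight. The reciprocal weights are those of the Caro--Wei bound for independent sets \cite{Caro,Wei}. Second-moment arguments for coverings go back to Rodemich \cite{Rodemich}, and an unweighted covering analogue of Delsarte's program, due to Gijswijt, is described in \cite{GP}. The main result is Theorem~\ref{thm:main}, and Theorems~\ref{thm:cube}--\ref{thm:lloyd} are its applications.

\section{Generalities}

Throughout, $D$ is a covering. A point $y$ contributes $1-1/m(y)$ to the share of each of its $m(y)$ codewords, so
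\begin{equation}\label{eq:shares}
\sum_{x\in D}s_x=\delta=V|D|-|G|.
\end{equation}
This is our first count of the excess. A certificate will supply a lower bound for the same sum.

For $x\in D$, let $W_x=\{y\in B(x):m(y)\ge2\}$ and $w_x=|W_x|$. By \emph{radius one} we mean the Hamming case with $R=1$.

\begin{lemma}\label{lem:reflect}
For $x\in D$ and $y\in W_x$ we have $m(y)\le w_x+1$. For radius one we have $m(y)\le w_x$.
\end{lemma}

\begin{proof}
Let $X=(D\cap B(y))\setminus\{x\}$, so that $|X|=m(y)-1$. For $x'\in X$ put $y'=x+x'-y$. Then $y'-x=x'-y\in B$ and $y'-x'=x-y\in B$. Thus $y'$ lies in both $B(x)$ and $B(x')$, and so in $W_x$. The map $x'\mapsto y'$ is injective, which proves the first claim.

For radius one we give an injection from $X$ into $W_x\setminus\{y\}$. If $y=x$, the map $x'\mapsto x'$ is one. Otherwise $x$ and $y$ differ in a single coordinate. Let $\Gamma$ be the line of $q$ words that agree with $x$ outside this coordinate.
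\begin{itemize}
\item Send $x'\in X\cap\Gamma$ to itself if $x'\ne y$, and to $x$ if $x'=y$. The image lies in $\Gamma\setminus\{y\}$ and in $B(x)\cap B(x')$.
\item Send $x'\in X\setminus\Gamma$ to $x+x'-y$. This point lies in $W_x$ and differs from $x$ in another coordinate, so it is not on $\Gamma$.
\end{itemize}
Each rule is injective, and their images are disjoint.
\end{proof}

\begin{lemma}\label{lem:overlap}
For every $x\in D$ we have $\ell_x\le s_x(s_x+2)$. For radius one we have $\ell_x\le s_x(s_x+1)$, and also
\begin{equation}\label{eq:adjacent}
\ell_x+t\bigl(m(x)-1\bigr)\le s_x(s_x+2t)\qquad\text{for every }t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $x$. If $w=0$, both sides of each inequality vanish, so assume $w>0$. Put $\tau=\sum_{y\in W}1/m(y)$, so that $w=s+\tau$.

Suppose that $m(y)\le U$ on $W$. Then $(m(y)-2)(U-m(y))\ge0$, that is, $m(y)\le U+2-2U/m(y)$. Summing over $W$ gives
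\[
\ell\le w(U+1)-2U\tau .
\]
By Lemma~\ref{lem:reflect} we may take $U=w+1$. The right side is then $s(s+2)-\tau^2$, which proves the first claim.

For radius one we may take $U=w$, and we obtain
\begin{equation}\label{eq:fine}
\ell\le s(s+1)-\tau(\tau-1).
\end{equation}
Since $2\le m(y)\le w$ on $W$, we have $1\le\tau\le s$. Hence $\ell\le s(s+1)$. Finally $m(x)-1\le w-1=s+\tau-1$, so \eqref{eq:fine} gives
\[
\ell+t\bigl(m(x)-1\bigr)\le s(s+1+t)+(\tau-1)(t-\tau)\le s(s+1+t)+s(t-1).\qedhere
\]
\end{proof}

The next lemma is a weighted form of Delsarte's inequality. We write $P^+(x,x')=\max\{P(x,x'),0\}$.

\begin{lemma}\label{lem:weights}
Let $P$ be a real symmetric positive semidefinite matrix indexed by $G$, with all row sums equal to $\Sigma>0$. Suppose that the positive numbers $\Lambda_x$ satisfy $\Lambda_x\ge\sum_{x'\in D}P^+(x,x')$ for $x\in D$. Then
\[
\sum_{x\in D}\frac1{\Lambda_x}\le\frac{|G|}{\Sigma}.
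\]
\end{lemma}

\begin{proof}
Put $\omega_x=1/\Lambda_x$ on $D$ and $\omega_x=0$ elsewhere. The all-one vector is an eigenvector of $P$ with eigenvalue $\Sigma$, and no eigenvalue is negative. Therefore
\[
\frac{\Sigma}{|G|}\Bigl(\sum_{x}\omega_x\Bigr)^2\le\omega^{\mathsf T}P\omega
\le\sum_{x,x'\in D}P^+(x,x')\,\frac{\omega_x^2+\omega_{x'}^2}{2}
\le\sum_{x\in D}\omega_x^2\Lambda_x=\sum_x\omega_x .\qedhere
\]
\end{proof}

We now compare the two counts.

\begin{lemma}\label{lem:compare}
Let $P$ be a real symmetric positive semidefinite matrix indexed by $G$, with diagonal entries $\Lambda>0$ and row sums $T\Lambda>0$. Let $c>0$ be such that
\[
\sum_{x'\in D\setminus\{x\}}P^+(x,x')\le s_x(s_x+c)\qquad\text{for all }x\in D,
\]
and put $\rho=2\sqrt\Lambda-c$. If $0<\rho<V$, then $\mu\ge(1-\rho/T)/(1-\rho/V)$.
\end{lemma}

\begin{proof}
Take $\Lambda_x=\Lambda+s_x(s_x+c)$. From $\Lambda+(s_x+c)^2\ge2\sqrt\Lambda\,(s_x+c)$ we get $\Lambda_x\ge\rho(s_x+c)$. Hence
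\[
\frac{\Lambda}{\Lambda_x}=1-\frac{s_x(s_x+c)}{\Lambda_x}\ge1-\frac{s_x}{\rho}.
\]
Sum over $D$, and use Lemma~\ref{lem:weights} and \eqref{eq:shares}:
\[
\frac{|G|}{T}\ge|D|-\frac{V|D|-|G|}{\rho}.
\]
Multiplying by $\rho/|G|$ gives $\mu(1-\rho/V)\ge1-\rho/T$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that there is a certificate with parameters $(\Lambda,T)$ and $T>V$. Put $\rho=2\sqrt\Lambda-1$ for radius one and $\rho=2\sqrt\Lambda-2$ in general. If $\rho>0$, then $\rho<V$, and every covering has density
\begin{equation}\label{eq:main}
\mu\ \ge\ \frac{1-\rho/T}{1-\rho/V}\ =\ 1+\frac{\rho\,(T-V)}{T\,(V-\rho)}.
\end{equation}
\end{theorem}

\begin{proof}
Summing \eqref{eq:dom} along a row gives $(T-1)\Lambda\le V(V-1)$. Hence $\Lambda<V$ and $\rho<2\sqrt V-1\le V$. By \eqref{eq:dom} we also have $\sum_{x'\in D\setminus\{x\}}P^+(x,x')\le\ell_x$. Lemma~\ref{lem:overlap} now allows us to apply Lemma~\ref{lem:compare}, with $c=1$ for radius one and $c=2$ in general.
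\end{proof}

A code of Blokhuis and Lam \cite{BL} shows that nothing is lost asymptotically.

\begin{proposition}\label{prop:sharp}
For every $\varepsilon>0$, the radius-one case of Theorem~\ref{thm:main} becomes false if $\rho$ is replaced by $2\sqrt\Lambda-1+\varepsilon$.
\end{proposition}

\begin{proof}
Let $p$ be a large prime, $n=p+1$ and $q=2p$, and identify the alphabet with $\mathbb{F}_p\times\mathbb{F}_2$. Let $D$ consist of the pairs $(u,v)$ with $u$ in the $p$-ary Hamming code of length $n$ and $v$ of even weight. Given any pair, one coordinate suffices to correct $u$, and the parity of $v$ can be corrected in that same coordinate. So $D$ is a covering. It has $q^n/(2p^2)$ words and $V=2p^2+p$, so its density is $1+1/(2p)$.

The eigenvalues $V-qk$ of $M$ are odd multiples of $p$. Hence $M^2-p^2I$ is a certificate, with $\Lambda=p^2+p$ and $T=4p^2$. The right side of \eqref{eq:main} increases strictly with $\rho$ and equals $1+1/(2p)$ at $\rho=2p$. Since $2\sqrt\Lambda-1\to2p$ in the sense that their difference tends to $0$, the claim follows.
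\end{proof}

For the hypercube we use the certificate behind the packing bound $2^n/(n+3)$, which is in the range treated by Best and Brouwer \cite{BB}.

\begin{theorem}\label{thm:cube}
If $n\equiv1\pmod4$ and $n\ge5$, then
\[
\gamma(Q_n)\ \ge\ \frac{2^n}{n+3}\Bigl(1+\frac{2}{n+2-2\sqrt{n-1}}\Bigr)
=\frac{2^n}{n+1}\Bigl(1+(4+o(1))\,n^{-3/2}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $Z$ be the permutation matrix of complementation, and put $P=M^2-2I-2Z$. On a character of weight $k$, the eigenvalue of $P$ is
\[
(n+1-2k)^2-2-2(-1)^k .
\]
This is a square when $k$ is odd. When $k$ is even, $n+1-2k\equiv2\pmod4$, so it is again nonnegative. Condition \eqref{eq:dom} is clear. The diagonal entry is $\Lambda=n-1$ and the row sum is $(n+1)^2-4$, so $T=n+3$. Apply Theorem~\ref{thm:main} with $V=n+1$ and $\rho=2\sqrt{n-1}-1$.
\end{proof}

For a general alphabet, the condition $n\not\equiv1\pmod q$ says that $M$ is nonsingular, so that Lloyd's condition for a perfect code fails.

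\begin{theorem}\label{thm:qary}
Let $n\not\equiv1\pmod q$ and $V=1+n(q-1)$. Let $a\in\{1,\dots,q-1\}$ be the residue of $V$ modulo $q$, let $b=q-a$, and put
\[
\Lambda=V+b-a-ab,\qquad c=\max\{1,\,2(b-a)\}.
\]
Assume $\Lambda>c^2/4$, and put $T=(V-a)(V+b)/\Lambda$ and $\rho=2\sqrt\Lambda-c$. Then
\[
K_q(n,1)\ \ge\ \frac{q^n}{T}\cdot\frac{T-\rho}{V-\rho}.
\]
For fixed $q$ and $n\to\infty$, the right side equals $\frac{q^n}{V}\bigl(1+(2ab+o(1))V^{-3/2}\bigr)$.
\end{theorem}

\begin{proof}
The eigenvalues $V-qk$ of $M$ are congruent to $a$ modulo $q$, so none lies strictly between $-b$ and $a$. Hence
\[
P=(M-aI)(M+bI)=M^2+(b-a)M-abI
\]
is positive semidefinite. Its diagonal entries are $\Lambda$ and its row sums are $T\Lambda$.

If $b\le a$, then $\sum_{x'\in D\setminus\{x\}}P^+(x,x')\le\ell_x$. If $b>a$, this sum equals $\ell_x+(b-a)(m(x)-1)$. In both cases Lemma~\ref{lem:overlap} bounds it by $s_x(s_x+c)$. Also $\Lambda=V-1-(a-1)(b+1)<V$, so $0<\rho<V$, and Lemma~\ref{lem:compare} applies. The asymptotic form follows from $T-V=ab(V-1)/\Lambda$.
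\end{proof}

\begin{corollary}\label{cor:numbers}
We have
\begin{gather*}
\gamma(Q_{13})\ge639,\qquad \gamma(Q_{17})\ge7746,\qquad \gamma(Q_{21})\ge99815,\qquad \gamma(Q_{25})\ge1337702,\\
K_3(8,1)\ge415,\qquad K_3(9,1)\ge1088,\qquad K_3(11,1)\ge8057,\qquad K_3(12,1)\ge21972.
\end{gather*}
\end{corollary}

Further values are listed in the appendix. As a check, the same formulas give the known exact values $\gamma(Q_5)=7$, $K_3(3,1)=5$ and $K_4(3,1)=8$ as lower bounds.

\medskip
We turn to larger radii. Fix $q$ and $R$; from now on, implied constants depend only on them. We recall some standard facts about the Hamming scheme \cite{Delsarte}.

Put $v_d=\binom nd(q-1)^d$, and let $\mathcal K_d$ be the Krawtchouk polynomial of degree $d$, with $\mathcal K_d(0)=v_d$. Expectations and norms refer to the binomial variable $k\sim\mathrm{Bin}(n,1-1/q)$. The $\mathcal K_d$ are orthogonal, and $\|\mathcal K_d\|_2^2=v_d$. For a polynomial $F=\sum_dF_d\mathcal K_d$ of degree at most $n$, let $\widehat F$ be the matrix with entry $F_d$ at distance $d$. Its eigenvalues are $F(0),\dots,F(n)$, its row sums are $F(0)$, and its diagonal entries are $F_0=\E F$. By the Cauchy--Schwarz inequality,
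\begin{equation}\label{eq:coeff}
|F_d|\le\|F\|_2\,v_d^{-1/2}.
\end{equation}
The \emph{Lloyd polynomial} is $L=\sum_{d\le R}\mathcal K_d$, so that $\widehat L=M$ and $L(0)=V$. Writing $V'=\sum_{d<R}v_d$, orthogonality gives
\begin{equation}\label{eq:repro}
\E[LF]=F(0)\ \text{ if }\deg F\le R,\qquad\quad F(0)^2\le V'\,\|F\|_2^2\ \text{ if }\deg F<R.
\end{equation}

Let $H_R$ be the monic Hermite polynomial, defined by $e^{uy-u^2/2}=\sum_jH_j(y)u^j/j!$. The following expansion is the idea behind Bannai's nonexistence theorem for perfect codes \cite{Bannai}. We include its proof.

\begin{lemma}\label{lem:zeros}
Let $\sigma=\sqrt{(n-1)(q-1)}/q$. As $n\to\infty$, the zeros of $L$ are
\[
\xi_h=\xi^*+\sigma h-\frac{q-2}{6q}\,h^2+O(n^{-1/2}),
\]
where $h$ runs over the zeros of $H_R$, and $\xi^*=(1-1/q)n+O(1)$ does not depend on $h$.
\end{lemma}

\begin{proof}
The value $L(k)$ is the coefficient of $z^R$ in $(1+(q-1)z)^{n-k}(1-z)^{k-1}$. Substitute $k=1+(1-1/q)(n-1)+\sigma y$ and $z=-u/(q\sigma)$. The logarithm of the generating function becomes, coefficientwise,
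\[
uy-\frac{u^2}2+\frac{q-2}{q\sigma}\Bigl(\frac{yu^2}2-\frac{u^3}3\Bigr)+O(\sigma^{-2}).
\]
Up to a constant factor, $L$ is therefore the polynomial
\[
H_R(y)+\frac{q-2}{q\sigma}\Bigl(\frac y2H_R''(y)-\frac13H_R'''(y)\Bigr)+O(\sigma^{-2}).
\]
The zeros of $H_R$ are real and simple. At a zero $h$, the equation $H_R''=yH_R'-RH_R$ gives $H_R''=hH_R'$ and $H_R'''=(h^2-R+1)H_R'$. So the zero near $h$ is
\[
y=h-\frac{q-2}{6q\sigma}\,(h^2+2R-2)+O(\sigma^{-2}).\qedhere
\]
\end{proof}

Lloyd's theorem says that $L$ has only integer zeros if a perfect code exists. The next result is a quantitative form of it for coverings. The certificate replaces a double zero by two consecutive integers, a standard device in linear programming bounds; see \cite{BDS}.

\begin{theorem}\label{thm:lloyd}
Fix $q\ge2$ and $R\ge1$. There is $\kappa>0$ such that the following holds for all large $n$. If some zero of $L$ is at distance $\nu$ from the nearest integer, then
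\[
K_q(n,R)\ \ge\ \frac{q^n}{V}\Bigl(1+\kappa\,\nu\,n^{-1-R/2}\Bigr).
\]
\end{theorem}

\begin{proof}
We may assume $\nu>0$. Let $\xi$ be the zero, let $j=\lfloor\xi\rfloor$, and put $L_1(k)=L(k)/(k-\xi)$. Define
\[
F=L_1^2\cdot(k-j)(k-j-1)=L^2+\alpha LL_1-\beta L_1^2,
\]
where $\alpha=2(\xi-j)-1$ and $\beta=(\xi-j)(j+1-\xi)$. We have $|\alpha|<1$ and $\nu/2\le\beta<1$. Since $F$ is nonnegative at all integers, $\widehat F$ is positive semidefinite.

The leading coefficient of $L$ is $(-q)^R/R!$. By Lemma~\ref{lem:zeros}, all zeros of $L$ lie within $O(\sqrt n)$ of $\E k$. The bounds $\E|k-\E k|^i=O(n^{i/2})$ for fixed $i$ then give
\begin{equation}\label{eq:norms}
\|L\|_4=O(n^{R/2}),\qquad\|L_1\|_4=O(n^{(R-1)/2}).
\end{equation}

We first compute the parameters. We have $V=\Theta(n^R)$, $V/V'=\Theta(n)$ and $|L_1(0)|=V/\xi=\Theta(V/n)$. By \eqref{eq:repro} and \eqref{eq:norms},
\begin{align*}
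F_0&=V+\alpha L_1(0)-\beta\|L_1\|_2^2=V\bigl(1+O(1/n)\bigr),\\
F(0)&=V^2+\alpha VL_1(0)-\beta L_1(0)^2=V^2\bigl(1+O(1/n)\bigr).
\end{align*}
The second part of \eqref{eq:repro} gives
\[
F(0)-VF_0=\beta\bigl(V\|L_1\|_2^2-L_1(0)^2\bigr)\ge\beta L_1(0)^2\Bigl(\frac V{V'}-1\Bigr)=\Omega(\nu V^2/n).
\]
Thus $T=F(0)/F_0$ satisfies $T=O(V)$ and $T-V=\Omega(\nu V/n)$.

Next we check \eqref{eq:dom} up to a constant factor. For $d>2R$ we have $F_d=0$. For $1\le d\le2R$, \eqref{eq:coeff} and \eqref{eq:norms} give
\[
|F_d-(L^2)_d|=O\bigl(n^{R-(d+1)/2}\bigr).
\]
Here $(L^2)_d$ is the size of the intersection of two balls whose centres are at distance $d$. It is at least $\binom{n-d}{R-\lceil d/2\rceil}=\Omega(n^{R-(d+1)/2})$. Hence $F_d\le C(L^2)_d$ for a constant $C$.

It follows that $\widehat F/C$ is a certificate with $\Lambda=\Theta(V)$ and with the value of $T$ found above. Theorem~\ref{thm:main} applies with $\rho=\Theta(\sqrt V)$ and gives $\mu\ge1+\Omega(\nu/(n\sqrt V))$.
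\end{proof}

\begin{corollary}\label{cor:all}
Fix $q\ge3$ and $R\ge3$. There is $\kappa>0$ such that, for every sufficiently large $n$,
\[
K_q(n,R)\ \ge\ \frac{q^n}{V}\Bigl(1+\kappa\,n^{-1-R/2}\Bigr).
\]
\end{corollary}

\begin{proof}
The zeros of $H_R$ are symmetric about $0$. For two of them, $h$ and $h'$, Lemma~\ref{lem:zeros} gives
\[
\xi_{h'}+\xi_{-h'}-\xi_h-\xi_{-h}\ \longrightarrow\ \frac{q-2}{3q}\,(h^2-h'^2).
\]
If this limit is not an integer, then for each large $n$ one of these zeros of $L$ is at distance $\Omega(1)$ from $\mathbb{Z}$, and Theorem~\ref{thm:lloyd} applies. To choose $h$ and $h'$, recall that $H_R$ has a zero strictly between any two zeros of $H_i$ when $i<R$ \cite[Theorem 3.3.3]{Szego}.

If $R$ is odd, take $h'=0$. Since $H_3=y^3-3y$, we may take $0<h\le\sqrt3$. The limit then lies in $(0,1)$.

If $R$ is even, suppose that all the differences $h^2-h'^2$ are rational. The sum of the squares of the zeros is rational, so each $h^2$ is rational. It is an algebraic integer, and so an integer. But $H_2=y^2-1$ and $H_R(0)\ne0$, so some zero has $0<h^2<1$. This is a contradiction. Hence the limit is irrational for some pair.
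\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} makes the whole of Delsarte's program available for coverings, and Proposition~\ref{prop:sharp} shows that the conversion cannot be improved in general. For hypercubes with $n\equiv1\pmod4$, and for football pools with $n\not\equiv1\pmod3$, it raises the known gain over the sphere-covering bound from order at most $n^{-2}$ to order $n^{-3/2}$. Corollary~\ref{cor:all} needs no congruence condition on the length. For the corresponding question about packings, see Haas \cite{Haas08}.

We have not determined any new value of $\gamma(Q_n)$. We also obtain nothing new for hypercubes with $n$ even or $n\equiv3\pmod4$. For $n\equiv1\pmod4$ the true order of $\mu-1$ remains open. At $n=2^k+1$, a twice lengthened Hamming code has $\mu-1=2/(n-1)$, while our lower bound is about $4n^{-3/2}$. By Proposition~\ref{prop:sharp}, closing this gap would require more than the two parameters of a certificate.

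\section*{Appendix}

Table~\ref{tab:values} lists values given by Theorems~\ref{thm:cube} and~\ref{thm:qary}. The column ``Earlier'' gives the entries of \cite{Keri}. The entry $402$ is due to Haas \cite{Haas07}, and $41991$ is as reported in \cite{Marosi}. The other entries of that column are quoted from memory and were not rechecked. The program of \cite{GP} raises several of them, by less than two percent as we recall its values (for example to $607$ for $Q_{13}$). The new bounds exceed every earlier value known to us. No proof depends on these comparisons.

\begin{table}[h]
\centering
\begin{tabular}{|r|r|r|r|r|r|r|}
\hline
$q$&$n$&$\Lambda$&$T$&Sphere covering&Earlier&This paper\\ \hline
2&13&12&16&586&598&639\\
2&17&16&20&7282&7419&7746\\
2&21&20&24&95326&96125&99815\\
2&25&24&28&1290556&1298238&1337702\\
2&29&28&32&17895698&17997161&18420672\\
2&33&32&36&252645136&253523901&258756754\\ \hline
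3&8&14&135/7&386&402&415\\
3&9&18&21&1036&1060&1088\\
3&11&20&126/5&7703&7832&8057\\
3&12&24&27&21258&21531&21972\\
3&14&26&405/13&164930&166610&170227\\ \hline
4&7&18&80/3&745&762&812\\
5&7&22&375/11&2694&2722&2858\\
5&8&26&525/13&11838&11945&12674\\
6&8&32&189/4&40967&41991&42788\\ \hline
\end{tabular}
\caption{Lower bounds on $K_q(n,1)$.}
\label{tab:values}
\end{table}

\end{document}
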